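# A short proof of the dimension bound for mean wiggly continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk, Jones and Mihalache proved that a continuum which is wiggly on average over scales, outside a set of finite length, has Hausdorff dimension greater than one, with a quadratic lower bound. We give a short, self-contained proof of their theorem and of the measure estimate behind it. The proof uses no traveling salesman theorem, and it replaces the corona construction by a single nested sequence of balls. All constants are independent of the ambient dimension.

## 1. Introduction

Throughout, $K\subset\mathbb R^d$ is a compact connected set with more than one point. Balls $B(x,r)$ are closed and have positive radius, and $\lambda B(x,r)=B(x,\lambda r)$. For $x\in\mathbb R^d$ and $0<r\le R$ put

$$
\beta(x,r)=\frac1r\inf_{L}\ \sup_{y\in K\cap B(x,r)}\operatorname{dist}(y,L),
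\qquad
J(x;r,R)=\int_r^R\beta(x,t)^2\,\frac{dt}t ,
$$

where $L$ runs over all lines and $\sup\emptyset=0$. The *mean wiggliness* of $K$ at $x$ is

$$
b(x)=\liminf_{r\to0}\frac{J(x;r,R)}{\log(1/r)},
$$

which does not depend on $R$. We prove the following two theorems with one absolute constant $c>0$.

**Theorem 1** ([GJM, Theorem 1]). *Let $K=W\cup E$, where $\mathcal H^1(E)<\infty$ and $\mathcal H^1(W)>0$.*

*(a) If $b\ge\beta_0^2$ on $W$, then $\dim_H K\ge 1+c\beta_0^2$.*

*(b) If $b>0$ on $W$, then $\dim_H K>1$.*

**Theorem 2.** *Let $x_0\in K$ and $0<R\le\operatorname{diam}K$. There is a Borel probability measure $\mu$ on $K\cap B(x_0,R)$ such that*

$$
\mu(B(x,r))\le w(x,r):=\frac{r}{cR}\,e^{-cJ(x;r,R)}\qquad(x\in\mathbb R^d,\ 0<r\le R).
$$

Theorem 2 is a dimension-free form of the main technical result of [GJM]. Section 5 gives the exact comparison.

### Previous work

Bishop and Jones [BJ97] proved the bound $1+c\beta_0^2$ for planar continua with $\beta\ge\beta_0$ at every point and every small scale; see also [BP, Theorem 10.2.5]. Their proof uses Jones's traveling salesman theorem [J90], which was extended to $\mathbb R^d$ in [O] and to Hilbert space in [S]. Azzam [A] proved a metric space analogue without that theorem. It also assumes uniform wiggliness, and in Euclidean terms it gives $1+c\beta_0^4$. Uniformly non-flat sets of higher dimension are treated in [D04, V].

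The only earlier proof of Theorem 1 that I know is the one in [GJM], which is written out in the plane with indications for $\mathbb R^d$. It quotes two substantial results:

- the traveling salesman theorem;
- the theorem of [BJ94] that a set with bounded square function lies on a curve of controlled length.

It then proves a combinatorial length estimate and applies it to auxiliary continua made of circles and segments. Finally it runs a corona construction of Jones (see [P, Theorem 45]), controlling $E$ in every generation.

### What is new

The contribution is the proof, together with the fact that no constant in Theorem 2 depends on $d$. We use neither of the two results above, and we do not construct $\mu$ by hand.

By duality, $\mu$ exists if every weighted cover of $K\cap B(x_0,R)$ costs at least $1$, where the ball $B(x,r)$ costs $w(x,r)$. Given a cover, we put a mass proportional to each ball's cost at its centre and obtain a measure $\nu$. The main step, Lemma 4, says that *one can always pass to a smaller ball and halve the density bound for $\nu$, while $J$ grows by a bounded amount.* Iterating leads to one point where $\nu$ is so thin that a cheap cover cannot cover it. The set $E$ plays no role until the last few lines.

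We use the finite Vitali $3r$-covering lemma, the minimax theorem for matrices, weak\* compactness of probability measures, and two textbook facts [M, Theorems 6.2 and 6.9]. Here $\mathcal H^s$ is defined by sums of $(\operatorname{diam})^s$.

**(F1)** If $E$ is Borel and $\mathcal H^1(E)<\infty$, then $\mathcal H^1(E\cap B(x,r))/r\to0$ as $r\to0$ for $\mathcal H^1$-almost every $x\notin E$.

**(F2)** If $\mu$ is a finite Borel measure, $\lambda>0$, and $\limsup_{r\to0}\mu(B(x,r))/r^s\le\lambda$ for all $x\in A$, then $\mu(A)\le\lambda\mathcal H^s(A)$.

Several ideas are borrowed. Trading a bounded increment of $J$ for a fixed factor in density is the principle of Jones's construction. Obtaining Frostman measures from weighted covers is due to Howroyd [H]. Lemma 3 is a version of an estimate of Dorronsoro [Do] and Jones [J89], and we prove it in full. In Lemma 4, the Lipschitz stopping scale and the comparison with an approximating set are in the spirit of David and Semmes [DS]. The rising sun argument was used for a similar purpose by David [D84].

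## 2. Two elementary estimates

The function $\beta$ is upper semicontinuous, so $J$ and $b$ are Borel. A line through $x$ shows that $\beta\le1$, and hence $J(x;r,R)\le\log(R/r)$. We use this without comment.

If $|z-x|\le(A-1)r$ and $t\ge r$, then $B(z,t)\subset B(x,At)$, so $\beta(z,t)\le A\beta(x,At)$. Therefore

$$
J(z;r,R)\le A^2\big(J(x;r,R)+\log A\big)\qquad\text{if } |z-x|\le (A-1)r. \tag{1}
$$

The second estimate comes from the parallelogram law.

**Lemma 3.** *Let $g:\mathbb R\to\mathbb R^d$ be Lipschitz with $g'\in L^2$. Let $h(t,r)$ be the largest distance from a point of $g([t-r,t+r])$ to the chord $[g(t-r),g(t+r)]$. Then*

$$
\int_0^\infty\!\!\int_{\mathbb R}h(t,r)^2\,dt\,\frac{dr}{r^3}\le14\,\|g'\|_2^2 .
$$

*Proof.* Put

$$
H(r)=r^{-2}\int h(t,r)^2\,dt,\qquad V(r)=r^{-2}\int|g(t+r)-g(t-r)|^2\,dt .
$$

Both integrands are at most $\big(\int_{t-r}^{t+r}|g'|\big)^2$, so $H,V\le4\|g'\|_2^2$ by Cauchy–Schwarz.

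Let $D(t,r)$ be the distance from $g(t)$ to the midpoint of the chord. The parallelogram law gives

$$
4r^{-2}\int D(t,r)^2\,dt=V(r/2)-V(r).
$$

The segments $[g(t),g(t\pm r)]$ lie within $D(t,r)$ of the chord, so

$$
h(t,r)\le D(t,r)+\max_\pm h(t\pm r/2,\,r/2).
$$

Square this using $(u+v)^2\le4u^2+\frac43v^2$, bound the maximum of the two squares by their sum, and integrate in $t$. We get

$$
H(r)\le V(r/2)-V(r)+\tfrac23H(r/2).
$$

Equivalently, $H(r)\le\Phi(r/2)-\Phi(r)$, where $\Phi=3V+2H$ takes values in $[0,20\|g'\|_2^2]$. Hence, for every $\varepsilon>0$,

$$
\int_\varepsilon^\infty H(r)\frac{dr}r\le\int_{\varepsilon/2}^{\varepsilon}\Phi(r)\frac{dr}r\le20\log2\cdot\|g'\|_2^2\le 14\,\|g'\|_2^2 .\qquad\square
$$

## 3. Halving the density

Fix finitely many balls $B(x_i,r_i)$ and masses $m_i\ge0$. Put

$$
\nu=\sum_i m_i\delta_{x_i},\qquad
N(z;r,R)=\sum_{i:\ r<2r_i\le R}\frac{m_i}{r_i}\,\mathbf 1_{B(x_i,r_i)}(z).
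$$

**Lemma 4.** *There is an absolute constant $M\ge2$ with the following property. Let $B$ be a ball centred on $K$, of radius $R\le\operatorname{diam}K$, with $\nu(B)\le\theta R$, where $\theta>0$. Then there is a ball $B'\subset\frac12B$ centred on $K$, of radius $R'$, such that $\nu(B')\le\frac12\theta R'$ and*

$$
J(z;R',R)\le M,\qquad N(z;R',R)\le M\theta\qquad\text{for all }z\in B'.
$$

*Proof.* Translate and rescale space, and rescale the masses, so that $B=B(0,1)$ and $\theta=1$. Discard the indices with $x_i\notin B$, since they do not affect the conclusion. Now $\nu$ has total mass at most $1$. The letter $C$ denotes absolute constants.

Call a ball $B(y,r)\subset\frac12B$ *light* if $y\in K$ and $\nu(B(y,r))\le r/2$. A light ball of radius at least $1/8$ serves as $B'$, with $M=16$. So assume that all light balls have radius less than $1/8$, and define

$$
\tau(z)=\sup\Big\{\big(r-\tfrac14|z-y|\big)_+ :\ B(y,r)\text{ is light}\Big\}.
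$$

This function is $\frac14$-Lipschitz and at most $1/8$.

It is positive on $K_0=K\cap B(0,\frac14)$. Indeed, a point $y\in K_0$ is not isolated in $K$. If $y'\in K\setminus\{y\}$ is close enough to $y$, then $B(y',\frac12|y-y'|)$ contains no $x_i$ and is light, so $\tau(y)\ge\frac14|y-y'|$.

Moreover,

$$
\nu(B(y,r))\ge r/2\qquad\text{if } y\in K_0\text{ and }\tau(y)\le r\le\tfrac14. \tag{2}
$$

For $r>\tau(y)$ this holds because the ball is not light. The case $r=\tau(y)$ follows by letting $r\downarrow\tau(y)$.

**Step 1: a short path.** By compactness and the Vitali lemma, there are finitely many disjoint balls $Q_j=B(y_j,\tau(y_j))$, with $y_j\in K_0$, whose triples cover $K_0$. By (2), $\sum_j\tau(y_j)\le2$. On $3Q_j$ we have $\tau\ge\tau(y_j)/4>0$.

The component $U$ of $\bigcup_j3Q_j$ containing $0$ meets $\{|z|\ge\frac14\}$. Otherwise $K\cap U$ would be open and closed in $K$, so $K\subset U\subset B(0,\frac14)$, contradicting $\operatorname{diam}K\ge1$. A chain of distinct balls $3Q_j$ therefore contains a polygonal path from $0$ to $\{|z|\ge\frac14\}$ of length at most $\sum_j6\tau(y_j)\le12$.

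Stop this path when it first reaches $|z|=\frac18$. We obtain a $12$-Lipschitz map

$$
g:[0,1]\to B(0,\tfrac18),\qquad g(0)=0,\qquad |g(1)|=\tfrac18,\qquad \tau\circ g>0 .
$$

Extend $g$ to $\mathbb R$ by constants, and let $h$ be as in Lemma 3.

**Step 2: a bi-Lipschitz piece.** Put $q(t)=|g(t)|-t/16$, and consider the compact set of record times and its image:

$$
G=\Big\{t\in[0,1]:\ q(t)=\max_{[0,t]}q\Big\},\qquad \Gamma=g(G).
$$

The function $q$ is $13$-Lipschitz and goes from $0$ to $\frac1{16}$. It first attains each value in $[0,\frac1{16}]$ at a point of $G$. Hence $G$ has Lebesgue measure $|G|\ge1/208$.

For $s<t$ in $G$, the inequality $q(s)\le q(t)$ gives

$$
|t-s|\le16\,|g(t)-g(s)|. \tag{3}
$$

Consequently, for every ball $B(z,r)$,

$$
|\{t\in G:\ g(t)\in B(z,r)\}|\le32r. \tag{4}
$$

**Step 3: above the scale $\tau$, the mean of $J$ on this piece is bounded.** Define

$$
\rho(z)=\tau(z)+\tfrac14\operatorname{dist}(z,\Gamma),\qquad
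P(t,r)=\int_{B(g(t),3r)\cap\{\rho\le3r\}}\rho\,d\nu .
$$

The function $\rho$ is $\frac12$-Lipschitz. By Fubini and (4),

$$
\int_0^\infty\!\!\int_GP(t,r)\,dt\,\frac{dr}{r^3}
\le\int_{\{\rho>0\}}\rho(z)\int_{\rho(z)/3}^\infty96r\,\frac{dr}{r^3}\,d\nu(z)\le288. \tag{5}
$$

Let $t\in G$ and $x=g(t)$, and let $\tau(x)\le r\le\frac18$. Take any $y\in K\cap B(x,r)$. Then $y\in K_0$ and

$$
\tau(y)\le\rho(y)\le\rho(x)+\tfrac r2\le\tfrac32r<\tfrac14 .
$$

By (2), the ball $B(y,\rho(y))$ has mass at least $\rho(y)/2$. It lies in $B(x,3r)$, and on it $\frac12\rho(y)\le\rho\le3r$. Thus $P(t,r)\ge\rho(y)^2/4$, and so

$$
\operatorname{dist}(y,\Gamma)\le4\rho(y)\le8\sqrt{P(t,r)} .
$$

Let $g(s)$, with $s\in G$, be a point of $\Gamma$ nearest to $y$. Then $|g(s)-x|\le2r$, so $|s-t|\le32r$ by (3). Hence $g(s)$ lies within $h(t,32r)$ of the chord $[g(t-32r),g(t+32r)]$. This chord does not depend on $y$, so

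$$
r\,\beta(g(t),r)\le h(t,32r)+8\sqrt{P(t,r)} .
$$

Square, divide by $r^3$, and integrate over $\tau(g(t))\le r\le\frac18$ and $t\in G$. Apply (5) and Lemma 3, with $\|g'\|_2\le12$. The scales between $\frac18$ and $1$ contribute at most $\log8$, so

$$
\int_GJ\big(g(t);\tau(g(t)),1\big)\,dt\le C. \tag{6}
$$

**Step 4: the choice of $B'$.** Put $S=\sum_i\frac{m_i}{r_i}\mathbf 1_{B(x_i,11r_i)}$. By (4), $\int_GS(g(t))\,dt\le352$. Together with (6) and $|G|\ge1/208$, this gives a point $x\in\Gamma$ with

$$
J(x;\tau(x),1)+S(x)\le C .
$$

Since $\tau(x)>0$, some light ball $B'=B(y,R')$ satisfies $R'-\frac14|x-y|\ge\frac12\tau(x)$. Thus $R'\ge\frac12\tau(x)$, and every $z\in B'$ has $|z-x|\le5R'$. For such $z$, (1) gives

$$
J(z;R',1)\le36\,(C+\log2+\log6).
$$

Finally, if $z\in B(x_i,r_i)$ and $R'<2r_i$, then $x\in B(x_i,11r_i)$. Hence $N(z;R',1)\le S(x)\le C$. $\square$

## 4. Proofs of the theorems

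Set $c=1/(10M)$.

### Proof of Theorem 2

Let $B_0=B(x_0,R)$. We first show that for any finitely many balls $B(x_i,r_i)$ with $r_i\le R/2$, and any weights $\lambda_i\ge0$ that are not all zero,

$$
\min_{z\in K\cap B_0}\ \sum_i\lambda_i\mathbf 1_{B(x_i,r_i)}(z)\ \le\ \sum_i\lambda_i\,w(x_i,r_i). \tag{7}
$$

Take $m_i=\lambda_ir_ie^{-cJ(x_i;r_i,R)}$ and $\theta=R^{-1}\sum_im_i$. The right side of (7) is then $10M\theta$.

Iterating Lemma 4 gives balls $B_{n+1}\subset\frac12B_n$ centred on $K$, where $B_n$ has radius $R_n$ and $\nu(B_n)\le2^{-n}\theta R_n$. They shrink to a point $z\in K\cap B_0$, and

$$
J(z;R_{n+1},R_n)\le M,\qquad N(z;R_{n+1},R_n)\le2^{-n}M\theta\qquad(n\ge0).
$$

Suppose that $z\in B(x_i,r_i)$, and choose $n$ with $R_{n+1}<2r_i\le R_n$. By (1),

$$
J(x_i;r_i,R)\le4\big(J(z;r_i,R)+\log2\big)\le4\big((n+1)M+2\log2\big)\le4M(n+2).
$$

Since $e^{4cM}=e^{0.4}<\frac32$, it follows that $\lambda_i\le(\frac32)^{n+2}\,m_i/r_i$. Summing,

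$$
\sum_i\lambda_i\mathbf 1_{B(x_i,r_i)}(z)\le\sum_{n\ge0}\big(\tfrac32\big)^{n+2}\,2^{-n}M\theta=9M\theta .
$$

This proves (7).

Now let $U_i$ be the interior of $B(x_i,r_i)$, and let $w_i=w(x_i,r_i)$. The vector $(\mathbf 1_{U_i}(z))_i$ takes only finitely many values. So the minimax theorem for matrices and (7) give

$$
\min_\mu\max_i\big(\mu(U_i)-w_i\big)
=\max_\lambda\min_{z\in K\cap B_0}\sum_i\lambda_i\big(\mathbf 1_{U_i}(z)-w_i\big)\le0 .
$$

Here $\mu$ runs over the probability measures on $K\cap B_0$, and $\lambda$ over probability vectors.

Thus any finitely many of the conditions $\mu(\operatorname{int}B(x,r))\le w(x,r)$, with $r\le R/2$, can be met simultaneously. Each condition is weak\* closed, so by compactness one probability measure $\mu$ meets them all. Since $w$ is continuous in $r$, the bound passes to closed balls with $r<R/2$. For $R/2\le r\le R$ it holds because $w(x,r)\ge1$. $\square$

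### Proof of Theorem 1

Replace $W$ by the larger set $\{x\in K: b(x)\ge\beta_0^2\}$ in case (a), or $\{x\in K:b(x)>0\}$ in case (b). Replace $E$ by $K\setminus W$. The hypotheses still hold, and the two sets are now disjoint and Borel.

By (F1), there are $x_0\in W$ and $0<R\le\operatorname{diam}K$ with $\mathcal H^1(E\cap B(x_0,R))<cR$. Let $\mu$ be given by Theorem 2. Since $\mu(B(x,r))\le r/(cR)$, (F2) gives

$$
\mu(E)=\mu(E\cap B(x_0,R))\le\frac{\mathcal H^1(E\cap B(x_0,R))}{cR}<1 .
$$

Hence $\mu(W)>0$.

Let $s>\dim_HK$. At each $x\in K$ with $1+c\,b(x)>s$, Theorem 2 gives $\mu(B(x,r))/r^s\to0$. Since $\mathcal H^s(K)=0$, these points form a $\mu$-null set by (F2). Letting $s$ decrease to $\dim_HK$, we obtain

$$
\dim_HK\ge1+c\,b(x)\qquad\text{for $\mu$-almost every }x .
$$

In particular this holds at some point of $W$, which proves both (a) and (b). $\square$

## 5. Comparison with the measures of [GJM]

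Suppose that $\operatorname{diam}K=1$. Theorem 2 with $R=1$ is [GJM, Theorem 12], except that the multiplicative constant there depends on $d$.

Next, let $E\subset K$ be Borel, with $\mathcal H^1(E)<\infty$ and $\mathcal H^1(K\setminus E)>0$. By (F1) we can choose the ball in Theorem 2 so that $\mathcal H^1(E\cap B(x_0,R))<cR/2$, and then $\mu(E)<\frac12$. Restricting $\mu$ to $K\setminus E$ and normalising gives a probability measure that vanishes on $E$ and satisfies the bound of Theorem 2 up to a factor $2$.

This is [GJM, Theorem 9] with one correction. The bound is printed there as $CR^{-1}re^{-C'J(x;r,1)}$, with $C$ and $C'$ independent of $K$ and $R$. The upper limit of the integral should be $R$, or else $C$ must be allowed to depend on $R$. This makes no difference to Theorem 1.

To see that the correction is needed, let $E$ be two fixed segments meeting at a right angle at $0$. Let $K$ be $E$ with a snowflake arc of diameter $\varepsilon$ attached at $0$. A probability measure on $K\setminus E$ is carried by $B(0,\varepsilon)$, so the printed bound forces $R\le C\varepsilon$, and hence $|x_0|\le(C+1)\varepsilon$. Applied to $B(x_0,R)$, the same bound gives $1\le Ce^{-C'J(x_0;R,1)}$. This fails for small $\varepsilon$, because the corner makes $J(x_0;R,1)$ tend to infinity.

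## References

[A] J. Azzam, *Hausdorff dimension of wiggly metric spaces*, Ark. Mat. 53 (2015), 1–36.

[BJ94] C. J. Bishop and P. W. Jones, *Harmonic measure, $L^2$ estimates and the Schwarzian derivative*, J. Anal. Math. 62 (1994), 77–113.

[BJ97] C. J. Bishop and P. W. Jones, *Wiggly sets and limit sets*, Ark. Mat. 35 (1997), 201–224.

[BP] C. J. Bishop and Y. Peres, *Fractals in Probability and Analysis*, Cambridge University Press, 2017.

[D84] G. David, *Opérateurs intégraux singuliers sur certaines courbes du plan complexe*, Ann. Sci. École Norm. Sup. 17 (1984), 157–189.

[D04] G. David, *Hausdorff dimension of uniformly non flat sets with topology*, Publ. Mat. 48 (2004), 187–225.

[DS] G. David and S. Semmes, *Singular integrals and rectifiable sets in $\mathbb R^n$*, Astérisque 193 (1991).

[Do] J. R. Dorronsoro, *A characterization of potential spaces*, Proc. Amer. Math. Soc. 95 (1985), 21–31.

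[GJM] J. Graczyk, P. W. Jones and N. Mihalache, *Metric properties of mean wiggly continua*, arXiv:1203.6501 (2012).

[H] J. D. Howroyd, *On dimension and on the existence of sets of finite positive Hausdorff measure*, Proc. London Math. Soc. 70 (1995), 581–604.

[J89] P. W. Jones, *Square functions, Cauchy integrals, analytic capacity, and harmonic measure*, in Lecture Notes in Math. 1384, Springer, 1989, 24–68.

[J90] P. W. Jones, *Rectifiable sets and the traveling salesman problem*, Invent. Math. 102 (1990), 1–15.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[O] K. Okikiolu, *Characterization of subsets of rectifiable curves in $\mathbb R^n$*, J. London Math. Soc. 46 (1992), 336–348.

[P] H. Pajot, *Analytic Capacity, Rectifiability, Menger Curvature and the Cauchy Integral*, Lecture Notes in Math. 1799, Springer, 2002.

[S] R. Schul, *Subsets of rectifiable curves in Hilbert space: the analyst's TSP*, J. Anal. Math. 103 (2007), 331–375.

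[V] M. Villa, *A note on the Hausdorff dimension of uniformly non flat sets with plenty of big projections*, arXiv:2109.10087 (2021).
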